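\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1.05in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm-nonum}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\uu}{\mathfrak u}
\newcommand{\zz}{\mathfrak z}
\newcommand{\fH}{\mathfrak H}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
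\newcommand{\hb}{\hat\beta}
\newcommand{\lb}[1]{\llbracket #1\rrbracket}

\begin{document}
\title[Drinfeld realization at roots of unity]{The Drinfeld realization of quantum affine orthosymplectic superalgebras at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bezerra, Futorny and Kashuba attached a current superalgebra $U_q^D$ to every parity sequence of $\osp(M|2n)$ and mapped it onto the Drinfeld--Jimbo quantum affine superalgebra. We determine the kernel of this map for numerical $q$, including roots of unity, where the target is the small quantum affine supergroup. In rank at least two and for $q^4\ne1$, we construct the surjection, prove a PBW theorem for its target, and describe its kernel by skew derivations. If the order of $q$ is not $3$, $6$ or $8$, the kernel is generated by powers of real root vectors and by explicit central linear combinations of the Heisenberg generators. The map is injective exactly when $q$ is not a root of unity.
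\end{abstract}
\maketitle

\section{Introduction}

A quantum affine algebra can be presented by Chevalley generators or by Drinfeld's currents \cite{Dr}. Beck \cite{Be} related the two presentations through Lusztig's braid group action, and Damiani \cite{Da1,Da2} completed the proof that they agree in all affine types. These theorems concern generic $q$. Quantum affine algebras at roots of unity were studied in \cite{BK,CP,Le}.

For superalgebras, Yamane \cite{Y2} found the Drinfeld--Jimbo presentations and, in type $A$, the current presentation. The isomorphism in type $A$ is due to Lin, Yamane and Zhang \cite{LYZ}, and type $D^{(1)}(2,1;x)$ was considered in \cite{HSTY}. Among the orthosymplectic superalgebras, Xu and Zhang \cite{XZ} treated the diagrams without isotropic roots. Wu, Lin and Zhang \cite{WLZ} proved the isomorphism for $\osp(2m+1|2n)$ with the standard parity.

Bezerra, Futorny and Kashuba \cite{BFK} defined a current superalgebra $U_q^D$ for all orthosymplectic types and all parity sequences. Their main result, \cite[Theorem 5.4]{BFK}, is a surjection from $U_q^D$ onto the Drinfeld--Jimbo superalgebra, and their Conjecture 5.9 is that it is injective. Recently Negu\c t and Tsymbaliuk \cite{NT2} gave a shuffle realization of the halves of $U^D_q$, and proved that the pairing between them is nondegenerate, when $q$ is not a root of unity.

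In this paper $q$ may be a root of unity. We take for the Drinfeld--Jimbo superalgebra the reduced one, denoted $\uu$, whose halves are Nichols algebras. For generic $q$ this is Yamane's superalgebra. At a root of unity it is the small quantum affine supergroup, a proper quotient of the algebra given by the generic Serre relations. Three things change at a root of unity:
\begin{enumerate}
\item Real root vectors become nilpotent.
\item The matrices $u_r$ that describe the action of the Heisenberg generators $H_{i,r}$ on the currents degenerate for infinitely many $r$.
\item Dimensions can no longer be computed by passing to $q=1$.
\end{enumerate}
Let $\g$ denote $\osp(M|2n)$ of rank at least two, with any parity sequence, and let $\zz$ be the span of the elements $\sum_ic_iH_{i,r}$ with $c\in\ker u_r$.

\begin{thm-nonum}[\ref{thm-surj}]
If $q^4\ne1$, there is a surjection $\psi:U_q^D\to\uu$. The superalgebra $\uu$ has a loop triangular decomposition and a PBW basis. The kernel of $\psi$ is generated by $\zz$ and by the largest proper graded ideals of the two halves that are stable under the skew derivations.
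\end{thm-nonum}

Our main result makes the kernel explicit, and so presents the small quantum affine supergroup by currents.

\begin{thm-nonum}[\ref{thm-main}]
If $q^6\ne1$ and $q^8\neq1$, the kernel of $\psi$ is generated by $\zz$ and by the powers $(X^\pm_{\hb})^{\ell_\beta}$ of the non-isotropic real root vectors. Here $\ell_\beta$ is the order of $(-1)^{|\beta|}q^{(\beta,\beta)}$, and the power is omitted when this order is infinite.
\end{thm-nonum}

It follows that $\psi$ is injective if and only if $q$ is not a root of unity (Corollary \ref{cor-iso}). For generic $q$ this is the isomorphism conjectured in \cite{BFK}. For the orders $3$, $6$ and $8$ we locate the remaining generators of the kernel but do not compute them (Remark \ref{rem-small}). We do not treat $\osp(1|2)$ or $q^4=1$.

The construction of $\psi$ follows Beck, with Heckenberger's Lusztig isomorphisms \cite{He} in place of the braid group. Several commutator computations are modelled on \cite{Da1,BFK}. To find the kernel we pass to ``semistable'' quotients of the positive half, and show that a minimal missing relation would survive in all of them. The use of convex orders and Lyndon words for loop algebras is close to \cite{NT1}. The semistable quotients are analogous to the face functors of \cite{MT}, and the wall-crossing argument adapts Lusztig's proof of the PBW theorem \cite{Lu}. The proofs do not use the theorems of \cite{BFK} or \cite{NT2}.

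Section \ref{s-roots} fixes the root systems and alcoves. Section \ref{s-DJ} defines $\uu$, and Section \ref{s-braid} constructs its root vectors. Section \ref{s-loop} constructs $\psi$, and Section \ref{s-ker} determines its kernel.

\section{Affine Lie superalgebras}\label{s-roots}

\subsection{Root systems}
Let $M=2m+1$ or $M=2m>0$, let $n\ge1$, and assume that $N=m+n\ge2$. Fix a parity sequence $(s_1,\dots,s_N)\in\{\pm1\}^N$ with $m$ entries equal to $1$. Put $(\ep_a,\ep_b)=s_a\delta_{ab}$ and $|\ep_a|=(1-s_a)/2$. The null root $\delta$ is even and orthogonal to everything.

The set $\Delta^+$ of reduced positive roots consists of the $\ep_a\pm\ep_b$ with $a<b$, together with all $\ep_a$ if $M$ is odd, and with the $2\ep_a$ such that $s_a=-1$ if $M$ is even. The simple roots are indexed by $I=\{1,\dots,N\}$. We have $\alpha_i=\ep_i-\ep_{i+1}$ for $i<N$. The root $\alpha_N$ is $\ep_N$ if $M$ is odd. If $M$ is even, it is $2\ep_N$ for $s_N=-1$ and $\ep_{N-1}+\ep_N$ for $s_N=1$. Put
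\[
A_{ij}=(\alpha_i,\alpha_j),\qquad |i|=|\alpha_i|,\qquad Q=\textstyle\bigoplus_i\Z\alpha_i,\qquad \hat Q=Q\oplus\Z\delta .
\]
The two components of an element of $\hat Q$ are its \emph{finite part} and its \emph{loop degree}.

Nodes $i\ne j$ are \emph{adjacent} if $A_{ij}\ne0$. The Dynkin diagram is connected. It is a tree, except when $M$ is even, $N\ge3$ and $(s_{N-1},s_N)=(-1,1)$; then the last three nodes form a \emph{triangle}. The node $N$ is \emph{black} if $M$ is odd and $s_N=-1$. Every non-simple element of $\Delta^+$ is a sum of two non-proportional ones.

The reduced real affine roots with positive finite part form the set
\[
\cR=(\Delta^++\Z\delta)\ \cup\ \{2\ep_a+(2r+1)\delta:\ M\text{ odd},\ s_a=-1,\ r\in\Z\}.
\]
We write $\beta$ for the finite part of $\hb\in\cR$.

\subsection{The affine Weyl groupoid}
Let $V=\operatorname{Hom}(Q,\mathbb R)$ and $P^\vee=\operatorname{Hom}(Q,\Z)$, and let $\omega_i\in P^\vee$ be the basis dual to the $\alpha_i$. We view $\beta+r\delta$ as the affine function $p\mapsto p(\beta)+r$ on $V$. The zero sets of the elements of $\cR$ are the \emph{walls}, and they cut $V$ into \emph{alcoves}. Faces of codimension one and two are \emph{facets} and \emph{ridges}.

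The fundamental alcove $\ba_0$ is defined by $\alpha_i>0$ $(i\in I)$ and $\alpha_0=\delta-\theta>0$, where $\theta=\ep_1+\ep_2$ if $s_1=1$ and $\theta=2\ep_1$ otherwise. Signed permutations and integral translations of the coordinates carry any alcove to the fundamental alcove of some parity sequence. So every alcove is a simplex, and the roots bounding it, taken positive on it, form a basis of $\hat Q$, called its \emph{base}.

Crossing the wall of a base element $\alpha$ replaces $\alpha$ by $-\alpha$, and any other base element $\alpha'$ by $\alpha'+k\alpha$. Here
\begin{equation}\label{eq-cartan}
k=\begin{cases}0,&(\alpha,\alpha')=0,\\ 1,&(\alpha,\alpha')\ne0=(\alpha,\alpha),\\ -2(\alpha,\alpha')/(\alpha,\alpha),&\text{otherwise},\end{cases}
\end{equation}
and $k\le2$ because $N\geq 2$. The set $\Psi_G\subset\cR$ of roots vanishing on a ridge $G$ is one of
\[
\{\alpha,\alpha'\},\qquad\{\alpha,\alpha+\alpha',\alpha'\},\qquad\{\alpha,\alpha+\alpha',\alpha+2\alpha',\alpha'\}.
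\]
We call $\alpha$ and $\alpha'$ \emph{extreme} at $G$.

A gallery is \emph{descending} if each step passes from the positive to the negative side of an element of $\cR$. Such a gallery is minimal. Any finite set of alcoves is reached by descending galleries from an alcove far enough in the dominant direction.

\section{The quantum affine orthosymplectic superalgebra}\label{s-DJ}

Fix $q\in\C^\times$ with $q^4\ne1$, and put $[r]=(q^r-q^{-r})/(q-q^{-1})$. Let
\[
\chi(\lambda,\nu)=(-1)^{|\lambda||\nu|}q^{(\lambda,\nu)},
\]
and let $\ell_\lambda\le\infty$ be the order of $\chi(\lambda,\lambda)$. We write $[a,b]$ for the supercommutator and
\[
\lb{a,b}=ab-\chi(\deg a,\deg b)^{-1}ba .
\]
The notation $a\doteq b$ means that $a\in\C^\times b$. A \emph{rescaling} of a $\hat Q$-graded algebra multiplies each homogeneous element by the value of a fixed character of $\hat Q$ on its degree.

\begin{dfn}
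Let $\ba$ be an alcove. Consider the superalgebra generated by the group algebra $\uu^0=\bigoplus_{\lambda\in\hat Q}\C K_\lambda$ and by elements $E_\alpha,F_\alpha$ of degrees $\alpha,-\alpha$, for $\alpha$ in the base of $\ba$, with relations
\[
K_\lambda aK_\lambda^{-1}=q^{(\lambda,\deg a)}a,\qquad [E_\alpha,F_{\alpha'}]=\delta_{\alpha\alpha'}\frac{K_\alpha-K_\alpha^{-1}}{q-q^{-1}} .
\]
For $e$ in the free algebra on the $E_\alpha$, write $(q-q^{-1})[e,F_\alpha]=K_\alpha\partial_\alpha e-K_\alpha^{-1}\partial'_\alpha e$. The superalgebra $\uu(\ba)$ is the quotient by the largest proper graded ideal of this free algebra that is stable under all $\partial_\alpha$, and by the same ideal in the $F_\alpha$. We put $\uu=\uu(\ba_0)$.
\end{dfn}

In $\uu$ we write $E_i,F_i,K_i$ for the generators attached to $\alpha_i$, and $C=K_\delta$. We have $\uu(\ba)=\uu(\ba)^-\otimes\uu^0\otimes\uu(\ba)^+$, where $\uu(\ba)^+$ is the Nichols algebra of $\chi$. Only the constants in $\uu(\ba)^+$ are killed by all $\partial_\alpha$. There is an automorphism $\Omega$ with $E_\alpha\mapsto F_\alpha$, $F_\alpha\mapsto(-1)^{|\alpha|}E_\alpha$ and $K_\lambda\mapsto K_{-\lambda}$.

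Let $\cB\subset\uu$ be generated by the $E_i$ with $i\in I$. Write $E_{i_1\cdots i_k}=\lb{\cdots\lb{E_{i_1},E_{i_2}},\dots,E_{i_k}}$. The \emph{Serre elements} are the following; in the last three lines $M$ is even, $i=N-2$ and $j=N-1$.
\begin{align*}
&[E_i,E_j] &&\text{if }A_{ij}=0,\\
&\lb{E_i,\cdots\lb{E_i,E_j}\cdots}\ \ (1-2A_{ij}/A_{ii}\text{ brackets})&&\text{if }i\ne j,\ A_{ii}A_{ij}\ne0,\\
&E_{ijkj}&&\text{if }A_{jj}=0,\ A_{ij}=-A_{jk}\ne0,\\
&\lb{\lb{E_{ij},E_{ijN}},E_j}&&\text{if }(s_{N-2},s_{N-1},s_N)=(-1,1,-1),\\
&E_{N-3,i,j,N,j,i,j}&&\text{if }(s_{N-2},s_{N-1},s_N)=(1,1,-1),\ N\ge4,\\
&E_{ijN}-E_{iNj}&&\text{in the triangle case.}
\end{align*}
They vanish in $\cB$ for generic $q$ by \cite{Y1}, and hence for all $q$ by specialization. We use the following presentation of $\cB$.

\begin{prop}[{\cite{Y1}, \cite{AAY}, \cite[Theorem 3.1]{An}; see \cite[\S5]{AA}}]\label{prop-finite}
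If $q^6\ne1$ and $q^8\ne1$, the relations of $\cB$ are generated by the Serre elements and by the $\ell_\beta$-th powers of root vectors of the non-isotropic roots $\beta\in\Delta^+$ with $\ell_\beta<\infty$.
\end{prop}

\begin{lem}\label{lem-central}
A homogeneous central element of $\uu$ of nonzero degree is zero.
\end{lem}
\begin{proof}
Let $c\ne0$ be central of degree $\lambda$. Write $c=\sum f_aK_\kappa e_{a,\kappa}$, where the $f_a$ form a homogeneous basis of $\uu^-$ and $e_{a,\kappa}\in\uu^+$. Choose an $f_a$ of minimal height among those that occur. Its coefficient in $[c,F_i]=0$ gives
\[
\textstyle\sum_\kappa K_\kappa\bigl(K_i\partial_ie_{a,\kappa}-K_i^{-1}\partial_i'e_{a,\kappa}\bigr)=0\qquad(0\le i\le N).
\]
Order $\hat Q$ so that all $\alpha_i>0$, and take the largest $\kappa$ with $e_{a,\kappa}\ne0$. Then $\partial_ie_{a,\kappa}=0$ for all $i$, so $e_{a,\kappa}$ is constant and $\lambda=\deg f_a\le0$. Applying $\Omega$ gives $\lambda\ge0$.
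\end{proof}

\section{The braid groupoid and root vectors}\label{s-braid}

Since $q^4\ne1$, the number $k$ in \eqref{eq-cartan} is the least $k\ge0$ such that
\[
\bigl(1+\chi(\alpha,\alpha)+\dots+\chi(\alpha,\alpha)^k\bigr)\bigl(\chi(\alpha,\alpha)^k\chi(\alpha,\alpha')^2-1\bigr)=0 .
\]
So the alcoves describe the Weyl groupoid of $\chi$, and the results of \cite{He} apply. They are stated there for ordinary algebras, and one passes to superalgebras by adjoining the parity operator.

Suppose that $\bb$ is obtained from $\ba$ by crossing the wall of a base element $\alpha$. By \cite[\S6]{He} there is a graded isomorphism $T:\uu(\bb)\to\uu(\ba)$, denoted $T^-$ there, which is the identity on $\uu^0$ and satisfies
\[
T(E_{-\alpha})\doteq K_\alpha^{-1}F_\alpha,\qquad T(F_{-\alpha})\doteq E_\alpha K_\alpha,\qquad T(E_{\alpha'+k\alpha})\doteq\lb{E_\alpha,\cdots\lb{E_\alpha,E_{\alpha'}}\cdots}.
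\]
The last formula also holds with $F$ in place of $E$. The products of these maps along two minimal galleries with the same ends differ by a rescaling.

Choose an alcove from which both $\ba_0$ and $\ba$ are reached by descending galleries, and compare the two products. This gives an isomorphism $\Theta_\ba:\uu(\ba)\to\uu$, well defined up to rescaling, with $\Theta_\bb=\Theta_\ba T$ for every descending step. Put $\uu_\ba^\pm=\Theta_\ba(\uu(\ba)^\pm)$. Let $\sigma$ be a facet in the wall of $\hb\in\cR$, and let $\ba$ be the adjacent alcove on which $\hb>0$. The \emph{root vectors} of $\sigma$ are
\[
E_\sigma=\Theta_\ba(E_{\hb}),\qquad F_\sigma=\Theta_\ba(F_{\hb}).
\]
The following properties are standard; see \cite[\S\S5--6]{He} and \cite[\S6]{HS}.

\begin{prop}\label{prop-pbw}
Let a descending gallery from $\ba$ to $\bb$ cross the facets $\sigma_1,\dots,\sigma_l$, which lie in the walls of $\hb_1,\dots,\hb_l$.
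\begin{enumerate}
\item We have $E_{\sigma_k}\in\uu_\ba^+$ and $K_{\hb_k}^{-1}F_{\sigma_k}\in\uu_\bb^+$. If $\ell_{\beta_k}<\infty$, the $\ell_{\beta_k}$-th power of $E_{\sigma_k}$ is zero.
\item The ordered monomials in the $E_{\sigma_k}$ with exponents less than $\ell_{\beta_k}$, taken in either of the two orders, form a basis of a subalgebra $\uu[\ba,\bb]$ that depends only on $\ba$ and $\bb$. Multiplication identifies $\uu_\ba^+$ with the tensor product of $\uu[\ba,\bb]$ and $\uu_\ba^+\cap\uu_\bb^+$, in either order.
\item For $j<k$, the bracket $\lb{E_{\sigma_j},E_{\sigma_k}}$ is a combination of ordered monomials in the root vectors strictly between them.
\item If $l=1$, every $e\in\uu_\ba^+$ with $[e,F_{\sigma_1}]=0$ lies in $\uu_\bb^+$.
\end{enumerate}
\end{prop}

We call (3) the \emph{LS relations}, after Levendorskii and Soibelman. There are two descending galleries around a ridge. The root vectors $a,b$ of the extreme roots $\alpha,\alpha'$ are the same on both, up to scalars. On the gallery that crosses $\alpha$ first, the root vectors of $\alpha+\alpha'$, $2\alpha+\alpha'$ and $\alpha+2\alpha'$, when these are roots, are nonzero multiples of
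\begin{equation}\label{eq-ridge}
\lb{a,b},\qquad \lb{a,\lb{a,b}},\qquad \lb{\lb{a,b},b}.
\end{equation}

The automorphism $\Omega$ commutes with $T$ up to rescaling. Hence $\Omega(E_\sigma)\doteq F_\sigma$ and $\Omega(\uu_\ba^+)=\uu_\ba^-$.

For $\mu\in P^\vee$, the map $\hb\mapsto\hb+\mu(\beta)\delta$ preserves $\cR$ and $\chi$, and so identifies $\uu(\ba_0)$ with $\uu(\ba_0-\mu)$. Composing with $\Theta_{\ba_0-\mu}$ gives an automorphism $\tau_\mu$ of $\uu$, defined up to rescaling, with $\tau_\mu(E_\sigma)\doteq E_{\sigma-\mu}$. The automorphism $\tau_{\omega_i}$ plays the role of $T_{\omega_i}^{-1}$ in \cite{BFK}. For even $M$ the coweight $\omega_N$ has half-integral coordinates and is not a translation in the braid group used there, which is why we work with alcoves.

Let $\uu^>$ be the union of the algebras $\uu[\ba,\bb]$, and let $\uu^<=\Omega(\uu^>)$. For $p\in V$, take a gallery through an alcove containing $p-\epsilon\rho$, with $\rho$ generic and dominant and $\epsilon>0$ small. Proposition \ref{prop-pbw} gives a factorization into subalgebras
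\begin{equation}\label{eq-slope}
\uu^>=\uu_{>p}\otimes\uu_{\le p},
\end{equation}
generated by root vectors with $\hb(p)>0$ and with $\hb(p)\le0$, respectively.

In a $\hat Q$-graded algebra, let $J(p)$ be the right ideal generated by the elements whose degree is positive at $p$. For $\xi\in V$, let $J_\xi$ be the right ideal generated by the elements whose finite degree $\nu$ has $\xi(\nu)>0$. Every element of $J_\xi$ lies in $J(p+t\xi)$ for $t\gg0$. A point of a rational subspace of $V$ is \emph{generic} if it lies in no smaller rational subspace.

\begin{lem}\label{lem-facets}
Let $\sigma,\sigma'$ be facets in the wall of $\hb$, and let $\xi\in\beta^\perp$. Suppose that they are joined by a chain of facets of this wall such that, at each ridge $G$ crossed, either $\hb$ is extreme or $\xi$ does not vanish on all the finite parts of $\Psi_G$. Then $\C E_\sigma+J_\xi=\C E_{\sigma'}+J_\xi$ in $\uu^>$. If $\xi$ is generic in $\beta^\perp$, this holds for all $\sigma,\sigma'$, and $E_\sigma\notin J_\xi$.
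\end{lem}
\begin{proof}
We may assume that $\sigma$ and $\sigma'$ meet along a ridge $G$ at which $\hb$ is not extreme. Expand $E_{\sigma'}$ in ordered monomials along the gallery around $G$ through $\sigma$. Any monomial other than $E_\sigma$ involves roots on both sides of $\hb$, and $\xi$ is positive on one of the two sides. If we use the order that starts on that side, all these monomials lie in $J_\xi$. By symmetry the two spaces are equal.

The same argument applies to $J(p)$ when $p$ lies in a facet $\sigma'$ of the wall. Since $E_{\sigma'}\in\uu_{\le p}$, the factorization \eqref{eq-slope} shows that $E_{\sigma'}\notin J(p)$. Hence $E_\sigma\notin J(p)$ for all such $p$, and so $E_\sigma\notin J_\xi$.
\end{proof}

\section{Loop-like generators}\label{s-loop}

For $r\ne0$ let $u_r$ be the matrix with entries $u_{ij,r}=[rA_{ij}]/r$, except that $u_{NN,r}=([r]-[2r])/r$ if the node $N$ is black.

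Let $\cF$ be the free algebra on symbols $X_{i,r}$ of degree $\alpha_i+r\delta$, where $i\in I$ and $r\in\Z$. Let $p_{i,d}$ be its derivation $X_{j,r}\mapsto\delta_{ij}X_{j,r+d}$, and let $\tau_\mu$ be its automorphism $X_{j,r}\mapsto X_{j,r+\mu(\alpha_j)}$. If the indices $r$ in a monomial are recorded as exponents of variables, the $p_{i,d}$ multiply by power sums. So the products of the $p_{i,d}$ applied to an element $f$ span its multiples by Laurent polynomials that are symmetric in the variables of each node. We call these multiples the \emph{symmetrizations} of $f$. They are the coefficients of the usual symmetrized current relation, and they include all $\tau_\mu(f)$.

Consider the following elements of $\cF$.
\begin{itemize}
\item[(R1)] $\lb{X_{i,0},X_{j,1}}+(-1)^{|i||j|}\lb{X_{j,0},X_{i,1}}$ for $A_{ij}\ne0$, unless $i=j$ is black.
\item[(R2)] The Serre elements in the $X_{i,0}$.
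\item[(R3)] If $N$ is black, with $X_r=X_{N,r}$ and $Z=\lb{X_0,X_1}$, the elements
\[
\lb{X_0,X_2}-(q^2+q^{-1})X_1^2,\qquad\lb{X_0,Z},\qquad \lb{X_{N-1,0},Z}-[2]\lb{\lb{X_{N-1,0},X_1},X_0}.
\]
\end{itemize}

\begin{dfn}[{\cite[Definition 5.1]{BFK}}]
The superalgebra $U_q^D$ is generated by $X^\pm_{i,r}$, $H_{i,d}$ $(d\neq0)$, $K_i^{\pm1}$ and a central element $C^{\pm1}$. The $K_i$ commute with each other and with the $H_{j,d}$, and
\begin{align}
&K_iX^\pm_{j,r}K_i^{-1}=q^{\pm A_{ij}}X^\pm_{j,r},\qquad [H_{i,d},H_{j,d'}]=\delta_{d+d',0}\,u_{ij,d}\frac{C^d-C^{-d}}{q-q^{-1}},\label{eq-HH}\\
&[H_{i,d},X^\pm_{j,r}]=\pm u_{ij,d}\,C^{-(d\pm|d|)/2}X^\pm_{j,r+d},\label{eq-HX}\\
&[X^+_{i,r},X^-_{j,s}]=\delta_{ij}\frac{C^rK^+_{i,r+s}-C^sK^-_{i,r+s}}{q-q^{-1}},\label{eq-XX}
\end{align}
where $K_i^\pm(z)=\sum_dK^\pm_{i,d}z^{-d}=K_i^{\pm1}\exp\bigl(\pm(q-q^{-1})\sum_{d>0}H_{i,\pm d}z^{\mp d}\bigr)$. In addition, all symmetrizations of {\rm(R1)--(R3)} vanish under each of the substitutions $X_{i,r}\mapsto X^+_{i,r}$ and $X_{i,r}\mapsto X^-_{i,-r}$.
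\end{dfn}

We have taken the six-letter Serre relation with the bracketing of \cite[Definition 3.1]{BFK}. We map $\cF$ to $U_q^D$ by $X_{i,r}\mapsto X^+_{i,r}$. The superalgebra $U_q^D$ has an automorphism $\Omega$ given by $X^+_{i,r}\mapsto X^-_{i,-r}\mapsto(-1)^{|i|}X^+_{i,r}$, $H_{i,d}\mapsto-H_{i,-d}$, $K_i\mapsto K_i^{-1}$ and $C\mapsto C^{-1}$. Let $\zz$ be the span of the central elements $\sum_ic_iH_{i,d}$ with $c\in\ker u_d$.

For $f\in\cF$, commute $X_j^-(w)=\sum_s X^-_{j,s}w^{-s}$ through $f$ by \eqref{eq-XX}, and move the series $K_j^\pm$ to the left by \eqref{eq-HX}. This defines series $\partial_j^\pm(w)$ of operators on $\cF$, the \emph{skew derivations}, such that
\begin{equation}\label{eq-der}
(q-q^{-1})[f,X_j^-(w)]=K_j^+(w)\,\partial_j^+(Cw)f-K_j^-(C^{-1}w)\,\partial_j^-(C^{-1}w)f .
\end{equation}
Each $\partial^\pm_j(w)$ removes a letter $X_{j,r}$, contributes $w^r$, and applies shifts to the other letters. Therefore
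\begin{equation}\label{eq-pder}
\partial_j^\pm(w)\,p_{i,d}=(p_{i,d}+\delta_{ij}w^d)\,\partial_j^\pm(w).
\end{equation}
Let $\cK$ be the largest proper graded ideal of $\cF$ that is stable under the coefficients of all $\partial_j^\pm(w)$.

\begin{thm}\label{thm-surj}
Let $q^4\ne1$. After suitable rescalings of the $\tau_\mu$, there is a surjective homomorphism $\psi:U_q^D\to\uu$ with
\[
\psi(X^+_{i,r})=\tau_{\omega_i}^r(E_i),\qquad\psi(X^-_{i,r})=\tau_{\omega_i}^{-r}(F_i),\qquad\psi(K_i)=K_i,\qquad\psi(C)=C .
\]
It identifies $\cF/\cK$ with $\uu^>$, and its kernel is generated by $\zz$, $\cK$ and $\Omega(\cK)$. Multiplication gives
\begin{equation}\label{eq-tri}
\uu=\uu^<\otimes\fH^-\otimes\uu^0\otimes\fH^+\otimes\uu^> ,
\end{equation}
where $\fH^+$ is the polynomial algebra on the span of the $C^d\psi(H_{i,d})$ with $d>0$, and $\fH^-=\Omega(\fH^+)$. The part of this span of degree $d\delta$ has dimension $\operatorname{rank}u_d$.
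\end{thm}

Together with Proposition \ref{prop-pbw}(2), applied to a descending gallery that crosses every wall, \eqref{eq-tri} gives a PBW basis of $\uu$. To prove the theorem we normalize the root vectors of the roots $\alpha_i+r\delta$ and verify the relations of $U^D_q$ for them. Where the generic argument would divide by a quantum integer, we use Lemma \ref{lem-central} or the skew derivations instead.

The root $\alpha_i+r\delta$ is extreme at every ridge of its wall. So its root vectors $x_{i,r}\doteq E_\sigma$ and $y_{i,-r}\doteq F_\sigma$ are well defined up to scalars. Put $\Phi_i(r,s)=[x_{i,r},y_{i,s}]$. We require $x_{i,0}=E_i$ and
\[
\Phi_i(r,-r)=\frac{C^rK_i-C^{-r}K_i^{-1}}{q-q^{-1}} .
\]
For any integers $r_i$, the roots $\alpha_i+r_i\delta$ belong to the base of a translate of $\ba_0$. Hence $[x_{i,r},y_{j,s}]=0$ for $i\ne j$, and the elements $x_{i,r_i}$ satisfy the relations of $\cB$.

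\begin{lem}\label{lem-norm}
One can choose the $x_{i,r}$, and rescale $\Omega$ and the $\tau_\mu$, so that
\[
\Omega(x_{i,r})=y_{i,-r},\qquad \tau_\mu(x_{i,r})=x_{i,r+\mu(\alpha_i)},
\]
the element $h_i=C^{-r}K_i^{-1}\Phi_i(r+1,-r)$ is independent of $r$, and for adjacent $i,j$
\begin{gather}
\lb{x_{i,r},x_{j,s+1}}+(-1)^{|i||j|}\lb{x_{j,s},x_{i,r+1}}=0,\label{eq-Q}\\
[h_i,x_{j,s}]=[A_{ij}]\,x_{j,s+1},\qquad[h_i,y_{j,s}]=-[A_{ij}]\,Cy_{j,s+1}.\label{eq-h}
\end{gather}
\end{lem}
\begin{proof}
Let $i,j$ be adjacent and put $A=A_{ij}$, so that $[A]\ne0$. The root $\alpha_i+\alpha_j+(r+s+1)\delta$ is extreme at all ridges of its wall in the strip $-r-1<\alpha_i<-r$. So its root vector is the same throughout the strip, up to scalars. Computing it by \eqref{eq-ridge} at the two sides of the strip gives \eqref{eq-Q} with an extra factor $c=c_{ij}(r,s)\ne0$ in the second term. Note that $c_{ij}(r,s)c_{ji}(s,r)=1$. The supercommutator of this relation with $y_{i,t}$ is
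\begin{equation}\label{eq-Qy}
\Phi_i(r,t)x_{j,s+1}-q^{-A}x_{j,s+1}\Phi_i(r,t)=c\,\bigl(q^{-A}\Phi_i(r+1,t)x_{j,s}-x_{j,s}\Phi_i(r+1,t)\bigr).
\end{equation}
Put $h_i^{(r)}=C^{-r}K_i^{-1}\Phi_i(r+1,-r)$ and $\bar h_i^{(r)}=C^{r+1}K_i\Phi_i(r,-r-1)$. The cases $t=-r$ and $t=-r-1$ of \eqref{eq-Qy} read
\begin{equation}\label{eq-hh}
[h_i^{(r)},x_{j,s}]=c^{-1}[A]\,x_{j,s+1},\qquad[\bar h_i^{(r)},x_{j,s+1}]=c\,[A]\,x_{j,s}.
\end{equation}
Write $\Omega(x_{i,r})=b_{i,r}y_{i,-r}$. Applying $\Omega$ to the second formula gives
\begin{equation}\label{eq-hy}
[h_i^{(r)},y_{j,-s-1}]=-c\,[A]\,\frac{b_{i,r+1}b_{j,s}}{b_{i,r}b_{j,s+1}}\,Cy_{j,-s}.
\end{equation}

Now expand $[h_i^{(r)},\Phi_j(s,-s)]=0$ using \eqref{eq-hh} and \eqref{eq-hy}. The result is $h_j^{(s)}\doteq h_j^{(s-1)}$. Every node has a neighbour, so we can rescale the $x_{j,s}$ successively to make $h_j^{(s)}$ independent of $s$ for all $j$. By \eqref{eq-hh}, $c_{ij}(r,s)$ is then independent of $r$, and by symmetry it is independent of $s$. A further change $x_{i,r}\mapsto a_i^rx_{i,r}$ makes $c_{ij}=1$ on a spanning tree of the diagram.

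In the triangle case put $(k,i,j)=(N-2,N-1,N)$, and arrange that $c_{ki}=c_{kj}=1$. The last Serre relation gives
\[
\lb{\lb{x_{k,0},x_{i,1}},x_{j,1}}=\lb{\lb{x_{k,0},x_{j,1}},x_{i,1}} .
\]
Take the supercommutator with $y_{k,-1}$ and use \eqref{eq-hh}. After cancelling $C^{-1}K_k^{-1}$ we get $\lb{x_{i,0},x_{j,1}}=\lb{x_{j,0},x_{i,1}}$. Since $i$ and $j$ are odd, this says that $c_{ij}=1$.

With $c=1$, the same expansion of $[h_i,\Phi_j(s,-s)]=0$ shows that the fraction in \eqref{eq-hy} equals $1$. This proves \eqref{eq-h} and shows that $b_{i,r}=b^r$, which a rescaling of $\Omega$ removes. Finally, $\tau_\mu(x_{i,r})=\lambda_{i,r}x_{i,r+\mu(\alpha_i)}$ for some scalars $\lambda_{i,r}$. By \eqref{eq-Q}, the ratio $\lambda_{i,r+1}/\lambda_{i,r}$ is independent of $i$ and $r$, so a rescaling removes these scalars too.
\end{proof}

\begin{lem}\label{lem-gen}
The $x_{i,r}$ satisfy {\rm(R1)--(R3)}, and all symmetrizations of the quadratic relations among these. Every $E_\sigma$ is a multiple of an iterated bracket of the $x_{i,r}$. The $x_{i,r}$, the $y_{i,r}$ and $\uu^0$ generate $\uu$.
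\end{lem}
\begin{proof}
If $i$ is neither isotropic nor black, the LS relation gives $\lb{x_{i,0},x_{i,1}}=0$ for degree reasons.

Let $N$ be black, and put $j=N-1$, $x_r=x_{N,r}$ and $Z=\lb{x_0,x_1}$. Here $A_{NN}=-1$ and $A_{jN}=1$. Let $Z'$ be a root vector of $2\alpha_N+\delta$. It commutes with $y_{j,0}$, because $\alpha_j$ and $2\alpha_N+\delta$ lie in a common base. The root vector of $\alpha_j+2\alpha_N+\delta$ is the same throughout the strip $-\frac12<\alpha_N<0$. Computing it at the two sides gives $\lb{x_{j,0},Z'}\doteq\lb{x_0,\lb{x_0,x_{j,1}}}$. By \eqref{eq-Q} we can scale $Z'$ so that
\[
\lb{x_{j,0},Z'}=[2]\,\lb{\lb{x_{j,0},x_1},x_0}.
\]
The supercommutator of this identity with $y_{j,0}$ is $q^{-2}[2]K_jZ'=q^{-2}[2]K_jZ$. So $Z'=Z$, and the third relation of (R3) holds. The supercommutator with $y_{j,-1}$ then gives, by \eqref{eq-hh},
\[
\lb{x_{-1},x_1}+\lb{x_0,x_0}=[2](1+q)x_0^2 .
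\]
This is a translate of the first relation of (R3). The second is the LS relation $\lb{x_0,Z'}=0$.

For $i\neq j$ the symmetrizations of a quadratic relation are spanned by its translates. For $i=j$ we need in addition the derivation $p_{i,1}$, which is a multiple of $\operatorname{ad}h_k$ for a neighbour $k$ of $i$.

For the second claim we use induction on the height of $\beta$. The cases $\beta=\alpha_i$ and $\beta=2\alpha_N$ are settled. Any other $\beta$ is a sum of two non-proportional roots, so the wall of $\hb$ contains a ridge at which $\hb$ is not extreme. Move from $\sigma$ to the first such ridge and apply \eqref{eq-ridge}. The last claim follows, because $E_0$ and $F_0$ are root vectors of a facet in the wall of $\theta-\delta$, up to factors in $\uu^0$.
\end{proof}

\begin{lem}\label{lem-H}
There are elements $H_{i,d}\in\uu$ which, together with the $x_{i,r}$ and $y_{i,r}$, satisfy \eqref{eq-HH}--\eqref{eq-XX}.
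\end{lem}
\begin{proof}
\emph{The relation \eqref{eq-XX}.} Put $\varphi_{i,0}^{(r)}=1$, and $\varphi_{i,d}^{(r)}=(q-q^{-1})C^{-r}K_i^{-1}\Phi_i(r,d-r)$ for $d\ge1$. For $j\ne i$ and $A=A_{ij}$, the identity \eqref{eq-Qy} and its analogue for the $y$'s give
\begin{equation}\label{eq-rec}
\begin{aligned}
[\varphi_{i,d}^{(r+1)},x_{j,s}]&=C^{-1}\bigl(q^A\varphi^{(r)}_{i,d-1}x_{j,s+1}-q^{-A}x_{j,s+1}\varphi^{(r)}_{i,d-1}\bigr),\\
[\varphi_{i,d}^{(r)},y_{j,s}]&=q^{-A}\varphi^{(r)}_{i,d-1}y_{j,s+1}-q^{A}y_{j,s+1}\varphi^{(r)}_{i,d-1}.
\end{aligned}
\end{equation}
We prove by induction on $d$ that $\varphi_{i,d}=\varphi_{i,d}^{(r)}$ is independent of $r$. For $d=1$ this is Lemma \ref{lem-norm}. Let $d\ge2$ and put $D_i=\varphi_{i,d}^{(r+1)}-\varphi_{i,d}^{(r)}$. By \eqref{eq-rec}, $D_i$ commutes with $x_{j,s}$ and $y_{j,s}$ for all $j\ne i$. If $j$ is adjacent to $i$, then \eqref{eq-h} gives
\[
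[h_j,\varphi_{i,d-1}]=[A]\,CD_i .
\]
In particular $D_i$ does not depend on $r$.

Write $(1-q^{-A}v)/(1-q^Av)=\sum G_av^a$, let $\sum G'_bv^b$ be the inverse series, and put $\varphi_i(v)=\sum_e\varphi_{i,e}v^e$. Modulo $v^d$, the relations \eqref{eq-rec} say that
\begin{equation}\label{eq-conj}
\varphi_i(v)x_{j,s}\varphi_i(v)^{-1}=\sum_aG_aC^{-a}v^ax_{j,s+a},\qquad \varphi_i(v)y_{j,s}\varphi_i(v)^{-1}=\sum_bG'_bv^by_{j,s+b}.
\end{equation}
Apply this to $K_jh_j=\Phi_j(1,0)$. The coefficient of $v^e$ in the conjugate is a multiple of
\[
CK_j\sum_{a+b=e}G_aG'_b\,\varphi^{(a+1)}_{j,e+1},
\]
and $\sum_{a+b=e}G_aG_b'=0$ for $e>0$. So this coefficient vanishes for $0<e<d-1$, and it is a multiple of $CK_jD_j$ for $e=d-1$. Hence $[h_j,\varphi_{i,d-1}]\in\C\,CD_j$, that is, $D_i\in\C D_j$. It follows that $D_i$ also commutes with $x_{i,s}$ and $y_{i,s}$. By Lemmas \ref{lem-gen} and \ref{lem-central}, $D_i=0$.

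Define $K_i^+(z)=K_i\varphi_i(z^{-1})$ and $K^-_{i,-d}=\Omega(K^+_{i,d})$, and define the $H_{i,d}$ by taking logarithms. Then \eqref{eq-XX} holds.

\emph{The relation \eqref{eq-HX}.} For $i\ne j$ it is the logarithm of \eqref{eq-conj}, together with its image under $\Omega$. Let $i=j$, and drop this index. Put
\[
\zeta(z_1,z_2)=\sum_k\zeta_kz_1^{e-k}z_2^k=\prod_{k=1}^e(z_1-c_kz_2).
\]
Here $e=0$ if $i$ is isotropic, $(c_1,c_2)=(q^{-2},q)$ if $i$ is black, and $e=1$, $c_1=q^{A_{ii}}$ otherwise. In each case $\prod c_k=q^{A_{ii}}$ and $(-1)^{|i|}=(-1)^{e+1}$. The quadratic relations are
\[
\textstyle\sum_k\zeta_k(x_{a+e-k}x_{b+k}+x_{b+e-k}x_{a+k})=0 .
\]
Their supercommutators with $y_t$ are $\Sigma(a,b,t)+\Sigma(b,a,t)=0$, where
\begin{align*}
\Sigma(a,b,t)&=C^a\rho^+(a+t,b)-C^t\rho^-(a+t,b),\\
\rho^+(d,b)&=\textstyle\sum_k\zeta_k\bigl((-1)^{|i|}C^{e-k}K^+_{d+e-k}x_{b+k}+C^kx_{b+e-k}K^+_{d+k}\bigr),
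\end{align*}
and $\rho^-$ is given by the same formula with $K^-$ in place of $K^+$ and without the powers of $C$.

Directly from the definitions, $\rho^+(d,b)=0$ for $d\le-e$ and $\rho^-(d,b)=0$ for $d\ge0$. Taking $a=b$ shows that $\rho^+(d,b)$ and $\rho^-(d,b)$ differ by a power of $C$. So both vanish, except possibly when $e=2$ and $d=-1$. In that case the relations with $a+t=-1$ give $C^a\rho^+(-1,b)=C^{-1-a}\rho^-(-1,b)$ for all $a$. Both sides then vanish, since $\uu$ is free over $\C[C^{\pm1}]$.

The equations $\rho^+=0$ are the first formula of \eqref{eq-conj} with $\sum G_av^a$ replaced by $\prod_k(1-c_k^{-1}v)/(1-c_kv)$. The logarithm of this product is $(q-q^{-1})\sum_{d>0}u_{ii,d}v^d$. This proves \eqref{eq-HX} for $X^+$ and $d>0$. The equations $\rho^-=0$ give the case $d<0$, and $\Omega$ gives the relations for $X^-$.

\emph{The relation \eqref{eq-HH}.} For $d>0$, the relations \eqref{eq-HX} and \eqref{eq-XX} give
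\begin{equation}\label{eq-HPhi}
(q-q^{-1})[H_{i,d},\Phi_j(a,b)]=u_{ij,d}\,C^b(C^d-C^{-d})K^-_{j,a+b+d}.
\end{equation}
So $H_{i,d}$ commutes with $K_j^+(z)$, and $[H_{i,d},K_j^-(z)]=-u_{ij,d}(C^d-C^{-d})z^dK_j^-(z)$. With their images under $\Omega$, these identities are equivalent to \eqref{eq-HH}.
\end{proof}

\subsubsection*{Proof of Theorem \ref{thm-surj}}
The elements of $\zz$ are central in $\uu$, so they vanish by Lemma \ref{lem-central}. No other polynomial relation holds among the $H_{i,d}$ with $d>0$. Indeed, the operators $\operatorname{ad}H_{j,-d}$ act on such polynomials as $C^d-C^{-d}$ times directional derivatives, and these derivatives span all directions modulo $\zz$. A nonzero relation could therefore be differentiated down to a nonzero element of $\uu^0$.

Next we show that $\fH^+\subset\uu_\ba^+$ for every alcove $\ba$. Choose $r$ such that $\alpha_i+r\delta>0>\alpha_i+(r-1)\delta$ on $\ba$. By Proposition \ref{prop-pbw}(1), we have $x_{i,r+d-1}\in\uu^+_\ba$ for $d\geq1$, and $y_{i,1-r}\in C^{r-1}K_i\uu_\ba^+$. Hence $\Phi_i(r+d-1,1-r)\in C^{r-1}K_i\uu_\ba^+$. This means that $C^d\varphi_{i,d}\in\uu_\ba^+$, as required.

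By Proposition \ref{prop-pbw}(2), $\fH^+\otimes\uu[\ba,\bb]$ embeds in $\uu_\ba^+$, and similarly for the negative parts. Since $\uu=\uu_\ba^-\otimes\uu^0\otimes\uu_\ba^+$, the multiplication map in \eqref{eq-tri} is injective. It is surjective by Lemmas \ref{lem-gen} and \ref{lem-H}.

Let $\cK'$ be the kernel of the surjection $\cF\to\uu^>$. The formula \eqref{eq-der} holds in $\uu$. By \eqref{eq-tri} its two terms lie in independent subspaces, so $\cK'$ is stable under the $\partial_j^\pm(w)$.

Conversely, let $e\in\uu^>$ be homogeneous of nonzero degree, and suppose that it supercommutes with all $y_{j,s}$. Then it supercommutes with all $F_\sigma$. It lies in some $\uu^+_\ba$, so by Proposition \ref{prop-pbw}(4) it lies in $\uu_\bb^+$ for every $\bb$ reached from $\ba$ by a descending gallery. Its degree is negative on some such $\bb$, and so $e=0$.

Thus a homogeneous $f\in\cF$ of nonzero degree lies in $\cK'$ if and only if all $\partial_j^\pm(w)f$ do. By induction on the height we get $\cK'=\cK$. By the same induction and \eqref{eq-pder}, $\cK$ is stable under the $p_{i,d}$. Hence all symmetrizations of (R1)--(R3) hold for the $x_{i,r}$, and by $\Omega$ they hold for the $y_{i,-r}$. So $\psi$ exists and is surjective. The quotient of $U_q^D$ by $\zz$, $\cK$ and $\Omega(\cK)$ is spanned by products of five factors as in \eqref{eq-tri}, so it maps isomorphically onto $\uu$. \qed

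\begin{lem}\label{lem-det}
If $q^{2r}=1$, then $u_r=0$. Otherwise $u_r$ is singular if and only if either $q^{r(M-2n-2)}=-1$, or $M$ is even and $q^{2r}=-1$.
\end{lem}
\begin{proof}
The first claim is clear. Let $t=q^r$ with $t^2\ne1$, and write $[k]_t$ for the quantum integers in $t$. Divide $u_r$ by $[r]/r$. By the three-term recursion, the leading minor of size $a-1<N$ is $s_1\cdots s_a[s_1+\dots+s_a]_t$. Put $k=m-n$. Expanding in the last rows, we find that the determinant is $\pm([k]_t-[k-1]_t)$ for odd $M$, and $\pm[2]_t(t^{k-1}+t^{1-k})$ for even $M$.
\end{proof}

\section{The kernel}\label{s-ker}

Assume now that $q^6\ne1$ and $q^8\ne1$. Then a non-isotropic root has $\ell_\beta\ge5$, except that for $\beta=2\ep_a$ we only have $\ell_\beta\ge3$.

Let $\hb$ run over the non-isotropic roots with $\ell_\beta<\infty$ that either lie in $\Delta^+$ or have the form $2\ep_a+\delta\in\cR$ with $M$ odd. For each of them choose $X_{\hb}\in\cF$ whose image is a root vector of $\hb$, for example the iterated bracket from Lemma \ref{lem-gen}. Put
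\[
\cP=\{\tau_\mu(X_{\hb})^{\ell_\beta}:\ \mu\in P^\vee,\ \hb\text{ as above}\}.
\]

\begin{thm}\label{thm-main}
If $q^6\ne1$ and $q^8\ne1$, the kernel of $\psi$ is generated by $\zz$, $\cP$ and $\Omega(\cP)$.
\end{thm}

Let $\cA$ be the quotient of $\cF$ by $\cP$ and by the symmetrizations of (R1)--(R3). Let $\cN$ be the kernel of the surjection $\cA\to\uu^>$. We must show that $\cN=0$. The $\tau_\mu$ act on $\cA$ and on $\cN$, and we write $x_{i,r}$ also for the generators of $\cA$. Subscripts on $\cA$ and $\cN$ denote finite degrees.

We argue by induction. From now on $\gamma\ne0$ is fixed and $\cN_\nu=0$ for all $\nu<\gamma$, so in those degrees we identify $\cA$ with $\uu^>$.

No degree $\ell_\beta\beta$ with $\beta$ non-isotropic is bounded by a sum of two elements of $\Delta^+$. Indeed, such a sum has all coefficients at most $4$, and for even $M$ its coefficient of $\alpha_N$ is at most $2$. This has two consequences in degrees bounded by such a sum. First, by Proposition \ref{prop-finite}, the relations of $\cB$ hold for the $x_{i,0}$. Second, the derivations $p_{i,d}$ act on $\cA$.

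For $\xi\in V$ define the \emph{semistable quotient}
\[
\cA^\xi=\bigoplus_{\xi(\nu)=0}\cA_\nu/(J_\xi\cap\cA_\nu).
\]
It is an algebra on which the $\tau_\mu$ act. The strategy is to embed $\cN_\gamma$ in each $\cA^\xi_\gamma$, to bound these spaces, and to compare them for different $\xi$.

\begin{lem}\label{lem-inj}
For every $\xi\in\gamma^\perp$, the map $\cN_\gamma\to\cA^\xi_\gamma$ is injective.
\end{lem}
\begin{proof}
Let $u\in\cN_\gamma\cap J_\xi$ be homogeneous of degree $\hat\gamma$. Then $u\in J(p)$ for some $p$ with $\hat\gamma(p)=0$. So $u$ is a sum of products $ab$ in which $\deg a$ is positive at $p$. Using \eqref{eq-slope}, write $a=\sum a'a''$ and then $a''b=\sum b'b''$, with $a',b'\in\uu_{>p}$ and $a'',b''\in\uu_{\le p}$. The degrees of $a$, $a'$ and $a'b'$ are positive at $p$, so none of them is $0$ or $\hat\gamma$. Hence these expansions take place in finite degrees below $\gamma$.

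We obtain $u=\sum(a'b')b''$, with both factors of finite degree below $\gamma$. Since $u$ vanishes in $\uu^>$, the tensor $\sum a'b'\otimes b''$ is zero by \eqref{eq-slope}. Therefore $u=0$.
\end{proof}

Define a subspace $Y_\gamma\subset\cA_\gamma$ as follows. If $\gamma\in\Delta^+$, it is the span of all $\tau_\mu(\cB_\gamma)$. If $\gamma=k\beta$ with $\beta\in\Delta^+$ and $k\ge2$, it is $(\cA_\beta)^k$. In all other cases it is zero.

\begin{lem}\label{lem-span}
For generic $\xi\in\gamma^\perp$, the space $Y_\gamma$ maps onto $\cA_\gamma^\xi$.
\end{lem}
\begin{proof}
By induction the lemma holds in degrees below $\gamma$. Let $\beta\in\Delta^+$, let $\xi$ be generic in $\beta^\perp$, and let $\sigma$ be the facet containing the small positive multiples of $\xi$. By Proposition \ref{prop-pbw}(2), $\cB_\beta\subset\C E_\sigma+J_\xi$. With Lemma \ref{lem-facets} this gives, for $\beta<\gamma$:
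\begin{equation}\label{eq-star}
\begin{gathered}
\cA_\beta^\xi\text{ is spanned by the translates of }E_\sigma,\\
\text{and it is one-dimensional in each loop degree.}
\end{gathered}
\end{equation}

The lemma is trivial if $\gamma$ is a multiple of a simple root. Otherwise each space $\cA_{\alpha_i}\cA_{\gamma-\alpha_i}$ lies in $J_\xi$ for some generic $\xi\in\gamma^\perp$. So it suffices to show that $(J_\xi\cap\cA_\gamma)+Y_\gamma$ does not depend on $\xi$.

This space can change only when $\xi$ crosses a hyperplane $L^\perp$ of $\gamma^\perp$, where $L$ is a plane spanned by $\gamma$ and some $\nu$ with $0<\nu<\gamma$. Let $\xi_0$ be generic in $L^\perp$, and let $\xi_\pm$ be nearby generic points on its two sides. Put $\cC=\cA^{\xi_0}$. In degree $\gamma$ both $J_{\xi_\pm}$ contain $J_{\xi_0}$, and their images in $\cC_\gamma$ are spanned by products of elements of smaller degree. By symmetry, it is enough to show that every such product lies in the image of $J_{\xi_-}+Y_\gamma$.

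Apply the lemma in a degree $\nu<\gamma$ of $L$, at a generic point near $\xi_0$. It shows that $\cC_\nu$ is spanned by products of elements of smaller degree and, if $\nu$ is a root, by the translates of a root vector. If $L$ contains at most one element $\alpha$ of $\Delta^+$, it follows that our products are zero or lie in a power of $\cC_\alpha$, and we are done.

Otherwise the small positive multiples of $\xi_0$ lie on a ridge $G$ with $\Psi_G=\Delta^+\cap L$. Let $\alpha,\alpha'$ be its extreme roots, and let $a,b\in\cB$ be their root vectors. By \eqref{eq-ridge}, the algebra $\cC$ is generated by $\cC_\alpha$ and $\cC_{\alpha'}$ in degrees below $\gamma$. We may therefore assume that $\gamma$ lies in the open cone spanned by $\alpha$ and $\alpha'$. Label them so that $\xi_-(\alpha)<0<\xi_-(\alpha')$.

A word $w$ in the letters $a<b$ defines an element of $\cB$, and also a subspace $\cC_w$, the corresponding product of $\cC_\alpha$ and $\cC_{\alpha'}$. Order the words of a given degree lexicographically. The smallest words of the roots in $\Psi_G$, which we call \emph{root words}, form one of the lists
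\[
a<b,\qquad a<ab<b,\qquad a<ab<abb<b,\qquad a<aab<ab<b .
\]
Let $u$ be a root word of degree $\nu<\gamma$. The quotient of $\cC_\nu$ by the larger words is $\cA_\nu^\xi$, for a suitable generic $\xi$ near $\xi_0$. By \eqref{eq-star}, it is one-dimensional in each loop degree and is spanned by the translates of $u$.

Now let $u,v$ be root words whose degrees form a basis of $L\cap Q$, with $\deg uv\le\gamma$. The values of $\mu\in P^\vee$ on these two degrees are arbitrary integers. Hence:
\begin{equation}\label{eq-uv}
\text{modulo larger words, }\cC_{uv}\text{ is spanned by the translates of }uv\in\cB .
\end{equation}
This applies to two consecutive root words $u<v$. For these, the LS relation in $\cB$ expresses $uv$ through larger words. So $\cC_{uv}$ lies in the sum of the spaces of larger words.

It is therefore enough to consider words that have no such subword $uv$. Inspection of the four lists shows that these are the non-increasing products of root words. Such a word of degree $\gamma$ either begins with a root on which $\xi_-$ is positive, or is a power $w^k$ of a root word. In the first case its space lies in the image of $J_{\xi_-}$. In the second case it lies in the image of $Y_\gamma$ if $k\ge2$. If $k=1$, then $w$ is $a\cdot b$, $ab\cdot b$ or $a\cdot ab$, and \eqref{eq-uv} places its space in the image of $Y_\gamma+J_{\xi_-}$.
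\end{proof}

\begin{lem}\label{lem-root}
If $\gamma\in\Delta^+$, then $\cN_\gamma=0$.
\end{lem}
\begin{proof}
By Lemma \ref{lem-facets}, the semistable quotient of $\uu^>_\gamma$ is nonzero in each loop degree. By Lemma \ref{lem-inj}, it is then enough to find one generic $\xi$ for which $\cA^\xi_\gamma$ has dimension at most one in each loop degree. This is clear if $\gamma$ is simple.

Suppose that $\gamma=\alpha_i+d\alpha_j$ with $d\in\{1,2\}$. Take $\xi(\alpha_j)>0$, so that monomials beginning with some $x_{j,r}$ vanish. Then (R1) gives $x_{i,t}x_{j,r+1}\doteq x_{i,t+1}x_{j,r}$ at the beginning of a monomial, which settles the case $d=1$. For $d=2$ we also have
\[
x_{i,t}x_{j,r}x_{j,r+1}\doteq x_{i,t}x_{j,r+1}x_{j,r}.
\]
This follows from (R1) if $j$ is not black, and from the third relation of (R3) if it is. The two relations together settle the case $d=2$.

Suppose that $\gamma$ involves at least three simple roots. Call a plane $L\ni\gamma$ \emph{essential} if $\gamma$ is a sum of two elements of $\Delta^+\cap L$. Either summand then gives a generator $v_L$ of $(L\cap Q)/\Z\gamma$. By the proof of Lemma \ref{lem-span}, $\cA^\xi_\gamma$ depends only on the chamber of $\xi$ in the arrangement of essential hyperplanes $L^\perp$. If $L^\perp$ bounds this chamber, then $\cA_\gamma^\xi$ is spanned by the translates of a polynomial in the corresponding $a$ and $b$. By \eqref{eq-star}, each $\tau_\mu$ with $\mu\in L^\perp\cap P^\vee$ therefore acts on $\cA_\gamma^\xi$ by a scalar.

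We claim that there are essential planes with $v_L\not\equiv v_{L'}$ modulo $2$. Write $\gamma=\ep_a+\eta$ with $\eta\in\{0,\ep_a\}$, or with $\eta=\pm\ep_b$ and $b>a$. In most cases there are two indices $c>a$, different from $b$, such that $\ep_c+\eta\in\Delta^+$. Then the two summands $\ep_a-\ep_c$ prove the claim. The remaining roots are $\gamma=\ep_{N-2}+\ep_b$. Let $c$ be the element of $\{N-1,N\}$ other than $b$, and compare the summand $\ep_{N-2}-\ep_c$ with the following one:
\begin{itemize}
\item $\ep_{N-2}$, if $M$ is odd;
\item $\ep_{N-2}+\ep_N$, if $M$ is even and $b=N-1$;
\item $\ep_{N-2}-\ep_N$, if $M$ is even and $b=N$ (here $s_N=-1$, since $\gamma$ involves three simple roots).
\end{itemize}
In each case the difference does not lie in $2Q+\Z\gamma$.

Adjacent chambers share a bounding hyperplane, so some chamber is bounded by two hyperplanes with $v_L\not\equiv v_{L'}$. In our root systems, a sublattice spanned by roots has $2$-power index in its saturation. Hence $v_L$ and $v_{L'}$ span a saturated sublattice of $Q/\Z\gamma$. Equivalently, $L^\perp\cap P^\vee$ and $L'^\perp\cap P^\vee$ generate $\gamma^\perp\cap P^\vee$. For this chamber, all translations that preserve the loop degree act by scalars. Since $\cA^\xi_\gamma$ is spanned by the translates of one vector, it has dimension at most one in each loop degree.
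\end{proof}

\begin{lem}\label{lem-mult}
If $\gamma=k\beta$ with $\beta\in\Delta^+$ and $k\ge2$, then $\cN_\gamma=0$.
\end{lem}
\begin{proof}
Let $\|\gamma\|$ be the sum of the absolute values of the $\ep$-coordinates of $\gamma$. Every root has norm at most $2$.

\smallskip\noindent\emph{Case 1: $\|\gamma\|>4$.}
Fix a descending gallery that crosses every wall. The $x_{i,r}$ are among its root vectors. No LS relation has finite degree $\gamma$, so all those of finite degree at most $\gamma$ hold in $\cA$. The usual straightening shows that $\cA_\gamma$ is spanned by ordered monomials.

A nilpotency relation of smaller degree holds in $\cA$ by induction. Let $E_\sigma^{\ell}$ be one of finite degree $\gamma$. Its root is non-isotropic, since $\|\gamma\|>4$. By Lemma \ref{lem-facets}, for generic $\xi$ the element $E_\sigma^\ell$ is congruent modulo $J_\xi$ to a multiple of an element of $\cP$. So it lies in $\cN_\gamma\cap J_\xi$, which is zero. Thus $\cA_\gamma$ is spanned by monomials that are linearly independent in $\uu^>$.

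\smallskip\noindent\emph{Case 2: $\|\gamma\|\le4$ and $\beta=\alpha_i$.}
Write $x_r=x_{i,r}$, and order the monomials lexicographically by their indices. If $i$ is not black, the quadratic relations express $x_rx_s$ with $r<s$ through larger monomials with indices in $[r,s]$. They also give $x_r^2=0$ if $i$ is isotropic. So $\cA_\gamma$ is spanned by the PBW monomials of Proposition \ref{prop-pbw}(2).

If $i$ is black, the quadratic relation reduces $x_rx_s$ in the same way for $s\ge r+2$. A monomial with no such factor either is the smallest term of a PBW monomial in the $x_r$ and the $\lb{x_r,x_{r+1}}$, or contains one of
\begin{equation}\label{eq-triples}
x_rx_rx_{r+1},\qquad x_rx_{r+1}x_{r+1},\qquad x_rx_{r+1}x_{r+2}.
\end{equation}
This settles $k=2$. For $k=4$, the LS relations of finite degree $3\alpha_i$ express the monomials \eqref{eq-triples} through larger ones, and we are again done.

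For $k=3$, let $W$ be the quotient of $\cF_\gamma$ by the quadratic relations. Exactly one monomial \eqref{eq-triples} has a given loop degree. So the kernel of $W\to\uu^>$ has dimension at most one in each loop degree. The quadratic relations are multiples of $(z_1-q^{-2}z_2)(z_1-qz_2)$, so the functional $x_ax_bx_c\mapsto q^{b-a}$ is well defined on $W$. Its value on any translate of $p_{i,1}^e\lb{x_0,\lb{x_0,x_1}}$ is
\[
(1-q^3)(q+1+q^{-1})^e\ne0 .
\]
These elements occur in all loop degrees, so they span the kernel. They vanish in $\cA$ by (R3).

\smallskip\noindent\emph{Case 3: $\|\gamma\|\le4$ and $\beta$ is not simple.}
Here either $k=2$, or $\beta=\ep_a$ and $k\le4$. By Lemmas \ref{lem-inj} and \ref{lem-span}, $\cN_\gamma$ embeds in $(\cA_\beta^\xi)^k$ for every generic $\xi\in\beta^\perp$. We show that two choices of $\xi$ impose incompatible conditions.

Assume first that we are not in the case where $N$ is black and $\beta=\ep_{N-1}+\ep_N$. Choose an essential plane $L$ for $\beta$. If $M$ is odd and $\beta=\ep_a+\ep_b$ with $a<b$ and $s_b=-1$, then $a\le N-2$, and we can and do take $L\ne\langle\ep_a,\ep_b\rangle$. Let $\xi_0,G,\alpha,\alpha',a,b$ be as in the proof of Lemma \ref{lem-span}, labelled now so that $\beta=\alpha+d\alpha'$ with $d\in\{1,2\}$. By our choice of $L$, the root $\beta$ is extreme at every ridge of its wall that is parallel to $L^\perp$ and lies in the strip $0<\alpha'<1$.

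Let $\sigma$ and $\sigma'$ be the facets of this wall next to $G$ on which $\alpha'>0$ and $\alpha'<0$, respectively. By \eqref{eq-ridge} we may take
\[
E_\sigma=ab^d+\dots+\eta\,b^da,\qquad E_{\sigma'}=b^da+\dots+\eta\,ab^d,
\]
where $\eta=\pm q^{-(\alpha,\alpha')}$ if $d=1$, and $\eta=\pm q^{(\alpha',\alpha')}$ if $d=2$. Choose $\mu\in P^\vee$ with $\mu(\beta)=0$ and $\mu(\alpha')=-1$. Both $\sigma$ and $\sigma'-\mu$ lie in the strip. So Lemma \ref{lem-facets} gives
\[
\tau_\mu E_{\sigma'}\equiv cE_\sigma\pmod{J_{\xi_0}}
\]
for some $c\ne0$. On one side of $\xi_0$ only the word $ab^d$ survives in the semistable quotient, and on the other side only $b^da$ does. Thus $\tau_\mu$ acts on the two spaces $\cA_\beta^{\xi_\pm}$ by the scalars $c\eta^{-1}$ and $c\eta$. It therefore acts on $\cN_\gamma$ both by $c^k\eta^{-k}$ and by $c^k\eta^k$.

Now $\eta^2\in\{q^{\pm2},q^{\pm4}\}$, and $\eta^2=q^{\pm2}$ when $\beta=\ep_a$. Our assumptions on $q$ give $\eta^{2k}\ne1$. Hence $\cN_\gamma=0$.

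Finally, let $N$ be black and $\beta=\alpha_j+2\alpha_N$ with $j=N-1$. Record the index of $x_j$ by a variable $w$, and the indices of the two letters $x_N$ by $z_1$ and $z_2$. If $\xi(\alpha_N)>0$, only the word $jNN$ survives. There (R1) and the third relation of (R3) give $z_1=q^{-1}w$ and $z_2=q^{-2}w$. If $\xi(\alpha_N)<0$, only the word $NNj$ survives, and the same relations give $z_2=qw$ and $z_1=q^2w$. So both derivations
\[
p_{N,e}-(q^{-e}+q^{-2e})p_{j,e}\qquad\text{and}\qquad p_{N,e}-(q^{e}+q^{2e})p_{j,e}
\]
vanish on $\cN_{2\beta}$. Their difference is $q^{-2e}(1+q^e)(q^{3e}-1)p_{j,e}$, and the scalar is nonzero for $e=1,2$. Hence $p_{j,1}$ and $p_{j,2}$ vanish on $\cN_{2\beta}$. But in this degree $\frac12(p_{j,1}^2-p_{j,2})=\tau_{\omega_j}$ is invertible. So $\cN_{2\beta}=0$.
\end{proof}

\subsubsection*{Proof of Theorem \ref{thm-main}}
If $\gamma$ is not a multiple of an element of $\Delta^+$, then $\cN_\gamma=0$ by Lemmas \ref{lem-inj} and \ref{lem-span}. Lemmas \ref{lem-root} and \ref{lem-mult} cover the other degrees. So $\cN=0$, that is, $\cK$ is generated by $\cP$ and the defining relations of $U^D_q$. The theorem now follows from Theorem \ref{thm-surj}. \qed

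\begin{cor}\label{cor-iso}
Let $q^4\ne1$. The map $\psi$ is an isomorphism if and only if $q$ is not a root of unity.
\end{cor}
\begin{proof}
If $q$ is not a root of unity, then $\cP$ is empty, and $\zz=0$ by Lemma \ref{lem-det}. So $\psi$ is injective by Theorem \ref{thm-main}.

If $q^{2d}=1$ with $d>0$, then $H_{i,-d}\in\ker\psi$. To see that this element is nonzero, define a derivation of $U_q^D$ by
\[
X^+_{i,r}\mapsto C^{-d}X^+_{i,r+d},\qquad X^-_{i,r}\mapsto-X^-_{i,r+d},\qquad H_{i,-d}\mapsto\frac{C^d-C^{-d}}{q-q^{-1}},
\]
and by zero on all other generators. It preserves \eqref{eq-XX} by the computation \eqref{eq-HPhi}, and it clearly preserves the other relations. Its value on $H_{i,-d}$ has nonzero image in $\uu$. Hence $H_{i,-d}\ne0$.
\end{proof}

\begin{rem}\label{rem-small}
Suppose that $q$ has order $3$, $6$ or $8$. The restriction on $q$ in this section was used only for Proposition \ref{prop-finite} and in Cases 2 and 3 of Lemma \ref{lem-mult}. So the same proof shows that $\cK$ is generated by $\cP$, the symmetrizations of (R1), (R3) and the relations of $\cB$, and the components $\cK_{k\beta}$ with $\beta\in\Delta^+$, $k\ge2$ and $\|k\beta\|\le4$. We have not computed these last components.
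\end{rem}

\begin{thebibliography}{HSTY}
\bibitem[AA]{AA} N. Andruskiewitsch, I. Angiono, \emph{On finite dimensional Nichols algebras of diagonal type}, Bull. Math. Sci. 7 (2017).
\bibitem[AAY]{AAY} N. Andruskiewitsch, I. Angiono, H. Yamane, \emph{On pointed Hopf superalgebras}, Contemp. Math. 544 (2011); arXiv:1009.5148.
\bibitem[An]{An} I. Angiono, \emph{On Nichols algebras of diagonal type}, J. Reine Angew. Math. 683 (2013).
\bibitem[Be]{Be} J. Beck, \emph{Braid group action and quantum affine algebras}, Comm. Math. Phys. 165 (1994).
\bibitem[BK]{BK} J. Beck, V. Kac, \emph{Finite-dimensional representations of quantum affine algebras at roots of unity}, J. Amer. Math. Soc. 9 (1996).
\bibitem[BFK]{BFK} L. Bezerra, V. Futorny, I. Kashuba, \emph{Drinfeld realization for quantum affine orthosymplectic superalgebras}, arXiv:2405.05533.
\bibitem[CP]{CP} V. Chari, A. Pressley, \emph{Quantum affine algebras at roots of unity}, Represent. Theory 1 (1997).
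\bibitem[Da1]{Da1} I. Damiani, \emph{Drinfeld realization of affine quantum algebras: the relations}, Publ. RIMS 48 (2012).
\bibitem[Da2]{Da2} I. Damiani, \emph{From the Drinfeld realization to the Drinfeld--Jimbo presentation of affine quantum algebras: injectivity}, Publ. RIMS 51 (2015).
\bibitem[Dr]{Dr} V. Drinfeld, \emph{A new realization of Yangians and quantized affine algebras}, Soviet Math. Dokl. 36 (1988).
\bibitem[He]{He} I. Heckenberger, \emph{Lusztig isomorphisms for Drinfel'd doubles of bosonizations of Nichols algebras of diagonal type}, J. Algebra 323 (2010); arXiv:0710.4521.
\bibitem[HS]{HS} I. Heckenberger, H.-J. Schneider, \emph{Right coideal subalgebras of Nichols algebras and the Duflo order on the Weyl groupoid}, Israel J. Math. 197 (2013); arXiv:0909.0293.
\bibitem[HSTY]{HSTY} I. Heckenberger, F. Spill, A. Torrielli, H. Yamane, \emph{Drinfeld second realization of the quantum affine superalgebras of $D^{(1)}(2,1;x)$ via the Weyl groupoid}, RIMS K\^oky\^uroku Bessatsu B8 (2008).
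\bibitem[Le]{Le} S. Lentner, \emph{Quantum affine algebras at small root of unity}, arXiv:1411.2959.
\bibitem[LYZ]{LYZ} H. Lin, H. Yamane, H. Zhang, \emph{On generators and defining relations of quantum affine superalgebra $U_q(\widehat{\mathfrak{sl}}_{m|n})$}, J. Algebra Appl. 23 (2024).
\bibitem[Lu]{Lu} G. Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.
\bibitem[MT]{MT} P. McNamara, P. Tingley, \emph{Face functors for KLR algebras}, Represent. Theory 21 (2017).
\bibitem[NT1]{NT1} A. Negu\c t, A. Tsymbaliuk, \emph{Quantum loop groups and shuffle algebras via Lyndon words}, arXiv:2102.11269.
\bibitem[NT2]{NT2} A. Negu\c t, A. Tsymbaliuk, \emph{Scary wheels (and super shrubs)}, arXiv:2609.00726.
\bibitem[WLZ]{WLZ} X. Wu, H. Lin, H. Zhang, \emph{Braid group action and quantum affine superalgebra for type $\osp(2m+1|2n)$}, arXiv:2410.21755.
\bibitem[XZ]{XZ} Y. Xu, R. B. Zhang, \emph{Drinfeld realisations of quantum affine superalgebras}, arXiv:1611.06449.
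\bibitem[Y1]{Y1} H. Yamane, \emph{Quantized enveloping algebras associated with simple Lie superalgebras and their universal $R$-matrices}, Publ. RIMS 30 (1994).
\bibitem[Y2]{Y2} H. Yamane, \emph{On defining relations of affine Lie superalgebras and affine quantized universal enveloping superalgebras}, Publ. RIMS 35 (1999).
\end{thebibliography}
\end{document}
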